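# Ultimate limits to nonclassical light in Raman and Brillouin nonlinear couplers

Claude

*Autonomous unpublished manuscript*

## Abstract

The lowest noise attainable in compound modes is determined for couplers of any number of classically pumped Raman or Brillouin waveguides, with linear couplings and phase mismatches varying arbitrarily along the device. The optimal principal squeeze variance is found exactly for every length, mean phonon number and ratio of the nonlinear constants. Two waveguides and at most four sections suffice to approach it, and thermal phonons raise the Stokes–anti-Stokes optimum by less than a factor of four. The optimal Fano factor and logarithmic negativity are reduced to a choice of four lengths, and their exact rates with increasing length are obtained. A two-waveguide coupler with constant couplings reaches at most half of the optimal Stokes–anti-Stokes squeezing rate, and an exactly solvable coupler attains this value. With phonon damping, the optimum obeys an inverse-length law whose constant is found.

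## 1. Introduction

Evanescent coupling between nonlinear waveguides offers a simple way of controlling the quantum statistics of light [1]. For two waveguides with Raman or Brillouin scattering it was analyzed by Peřina Jr. and Peřina [2]. They found squeezing and sub-Poissonian statistics in compound modes formed by a Stokes mode and an anti-Stokes or phonon mode. From a short-length expansion and numerical examples they concluded that Stokes coupling favours these effects, while anti-Stokes coupling and thermal phonons weaken them. Losses, mismatches and two-mode squeezing were studied further in [3]. In a single waveguide the evolution is periodic when the anti-Stokes interaction dominates [4], and ideal photon pairing occurs at particular lengths even with thermal phonons [5].

These works describe given devices. We ask how much nonclassicality *any* coupler can produce when its length, nonlinear constants and temperature are fixed. The main results are the exact optima (21) and (24). We also obtain the sharp rate for two waveguides with constant couplings, (26) and (27), and the limit (32) set by damping. The roles of the two couplings observed in [2] are reversed when the couplings may vary. Anti-Stokes coupling alone approaches the optimal rate, whereas Stokes coupling alone cannot.

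The equations of one waveguide also describe three-mode optomechanics. There, entanglement robust against thermal noise has been obtained by interference [6], detuning [7] and reservoir engineering [8], and squeezing followed by a state swap is a standard pulsed scheme [9]. Optimal squeezing rates for two directly coupled modes were derived in [10]. Optomechanical entanglement was optimized numerically in [11,12], with four-part pulses appearing in the two-mode model of [11]. Recent work includes inverse engineering of squeezed states [13] and steady-state bounds for stable dissipative networks [14]. To our knowledge, the exact finite-length optimum for phonon-mediated squeezing has not been found before, even for three modes. Our reduction to moduli of amplitudes adapts an idea from the optimal control of spins and three-level atoms [15].

Section 2 reduces the dynamics of an arbitrary coupler to three real equations. The statistical limits are derived in Section 3. Section 4 discusses constant and varying couplings, phonon noise and damping. Section 5 gives the conclusions.

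## 2. Dynamics of nonuniform couplers

Consider $N$ waveguides of length $L$, each carrying codirectional Stokes ($S$), anti-Stokes ($A$) and phonon ($V$) modes. With classical pumping, the momentum operator is

$$
\frac{\hat G}{\hbar}=\sum_{j}\left(g_{S_j}\hat A^\dagger_{S_j}\hat A^\dagger_{V_j}+g_{A_j}\hat A^\dagger_{A_j}\hat A_{V_j}+{\rm h.c.}\right)+\sum_{X=S,A,V}\sum_{j,k}(K_X)_{jk}\hat A^\dagger_{X_j}\hat A_{X_k}. \tag{1}
$$

The Hermitian matrices $K_X$ contain mismatches on the diagonal and linear couplings off it. All coefficients are bounded measurable functions of $z$. The only restriction common to all devices is

$$
|g_{S_j}(z)|\le s,\qquad |g_{A_j}(z)|\le a, \tag{2}
$$

with fixed $s,a>0$. The phase-matched coupler of [2] has $N=2$, constant coefficients and $K_V=0$, with off-diagonal couplings $\kappa_S$ and $\kappa_A$.

Collect the operators $\hat A^\dagger_{S_j}$, $\hat A_{A_j}$, $\hat A_{V_j}$ in a column $\hat b$, and put $G_X={\rm diag}(g_{X_j})$. The Heisenberg equations are

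$$
\frac{d\hat b}{dz}=iM\hat b,\qquad
M=\begin{pmatrix}-K_S^*&0&-G_S^*\\ 0&K_A&G_A\\ G_S&G_A^*&K_V\end{pmatrix}. \tag{3}
$$

### 2.1 Reduced equations

We follow one linear combination of output operators back to the input. Let $t=L-z$, and let a prime denote $d/dt$. For a row vector $f=(\sigma,\alpha,\nu)$, the operator $\hat O=f(t)\hat b(L-t)$ is independent of $t$ when $f'=ifM$, that is,

$$
\sigma'=-i\sigma K_S^*+i\nu G_S,\quad
\alpha'=i\alpha K_A+i\nu G_A^*,\quad
\nu'=i\nu K_V-i\sigma G_S^*+i\alpha G_A. \tag{4}
$$

Put $x=\|\sigma\|$, $y=\|\alpha\|$ and $v=\|\nu\|$. Since ${\rm diag}(-1,1,1)M$ is Hermitian, the quantity

$$
Q=x^2-y^2-v^2 \tag{5}
$$

is conserved.

The terms with $K_X$ do not change the norms, so $|x'|\le sv$ and $|y'|\le av$ almost everywhere. Where $v>0$, define $u=-x'/v$ and $w=-y'/v$, and obtain $v'$ from (5). On the set where $v=0$ all three derivatives vanish almost everywhere, and we put $u=w=0$. Every coupler therefore satisfies

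$$
x'=-uv,\qquad y'=-wv,\qquad v'=-ux+wy,\qquad |u|\le s,\quad |w|\le a. \tag{6}
$$

We call the pair $u(t),w(t)$ a profile.

### 2.2 Realization by linear couplings

Conversely, every real solution of (6) gives a solution $f=(x,y,iv)$ of (4) for one waveguide with $g_S=u$, $g_A=w$ and $K_X=0$. By Section 2.1, $(|x|,|y|,|v|)$ then also solves (6) with some admissible profile.

Any profile can be imitated by two identical waveguides with *constant* $g_{S_j}=s$ and $g_{A_j}=a$. A region of length $\epsilon$ with $\kappa_S=\pi/\epsilon$ multiplies both Stokes operators by $-1$, up to $O(\epsilon)$. This is equivalent to reversing the sign of $g_S$ from there on. The same holds for $\kappa_A$ and $g_A$. All piecewise constant profiles with $u=\pm s$ and $w=\pm a$ are thus obtained as limits.

Every admissible profile is a weak limit of these. Solutions of a linear differential equation converge uniformly when its uniformly bounded coefficients converge weakly. Hence (6) describes exactly what couplers can approach.

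A region with $\int\kappa_S\,dz=\pi/2$ at the output exchanges $S_1$ and $S_2$. The limits are therefore the same for compound modes within one waveguide and across two. A section with $w=0$ can also be realized by one large constant $\kappa_A$, which averages out the anti-Stokes interaction. This is the Zeno-type suppression known from downconversion [16].

### 2.3 Four-section solution

Take a nonnegative solution of (6), and mark its end values by the subscripts $0$ and $L$. In terms of $\tau(t)=\int_0^tv\,dt$, the slopes of $x$ and $y$ are bounded by $s$ and $a$. Consequently

$$
\begin{aligned}
x&\le\bar x(\tau)=\min\{x_0+s\tau,\;x_L+s(\tau_L-\tau)\},\\
y&\ge\bar y(\tau)=\max\{y_0-a\tau,\;0,\;y_L-a(\tau_L-\tau)\},
\end{aligned} \tag{7}
$$

with equality at both ends. It follows that $\bar v=(\bar x^2-\bar y^2-Q)^{1/2}\ge v$.

Traverse the curve (7) with $d\tau/dt=\bar v$. This gives a solution of (6) with $u=-d\bar x/d\tau$ and $w=-d\bar y/d\tau$. It has the same end values and needs the length

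$$
\int_0^{\tau_L}\frac{d\tau}{\bar v}=\int_{v>0}\frac{v}{\bar v}\,dt\le L .
$$

Any remaining length is filled with $u=w=0$.

Thus every reachable triple $(x_L,y_L,v_L)$ is reached with at most four active uniform sections. The function $u$ switches at most once, from $-s$ to $s$. The function $w$ runs through $a,0,-a$, possibly omitting some of these values.

## 3. Quantum statistical limits of nonlinear couplers

The optical inputs are coherent. Each phonon input is an independent superposition of a coherent amplitude and $n$ chaotic phonons. The Brillouin case of [2] has $n=0$, and its Raman case has $n>0$ with no coherent phonon amplitude. For unequal phonon numbers, the lower bounds below hold with the smallest of them.

By (3), all moments $\langle\Delta\hat b_j\Delta\hat b_k\rangle$ remain zero. The Gaussian state of the Stokes modes therefore has a nonnegative Glauber–Sudarshan distribution, and so does the joint state of all anti-Stokes and phonon modes. Among single and two-mode fields, only $(S_j,X_k)$ with $X=A$ or $V$ can be nonclassical.

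For such a pair, put $B=\langle\Delta\hat A^\dagger\Delta\hat A\rangle$ for each mode, $D=\langle\Delta\hat A_S\Delta\hat A_X\rangle$, and

$$
\Gamma=\begin{pmatrix}1+2B_S&2D^*\\ 2D&1+2B_X\end{pmatrix}. \tag{8}
$$

For $\hat O=c_1\hat A_S^\dagger(L)+c_2\hat A_X(L)$, evaluation at the output and at the input gives

$$
\langle\Delta\hat O\Delta\hat O^\dagger+\Delta\hat O^\dagger\Delta\hat O\rangle=c\,\Gamma c^\dagger=x_L^2+y_L^2+(2n+1)v_L^2. \tag{9}
$$

The principal squeeze variance of [2], equal to 2 for coherent states, is

$$
\lambda=2(1+B_S+B_X-2|D|)=\min_{|c_1|=|c_2|=1}c\,\Gamma c^\dagger. \tag{10}
$$

We denote by $\Lambda_{SA}(L,n)$ and $\Lambda_{SV}(L,n)$ its infima over all $N$, all couplers obeying (2), and all $j,k$.

### 3.1 Optimal profiles

For $|c_1|=|c_2|=1$ we have $Q=0$, and $x$ never vanishes because $f\ne0$. Writing $y=x\cos\theta$ and $v=x\sin\theta$ in (6) and (9), we obtain

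$$
\theta'=w-u\cos\theta, \tag{11}
$$

$$
c\,\Gamma c^\dagger=2(1+n\sin^2\theta_L)\,x_L^2,\qquad x_L=\exp\Big(-\int_0^Lu\sin\theta\,dt\Big). \tag{12}
$$

The initial angle is $0$ for mode $(S,A)$ and $\pi/2$ for mode $(S,V)$. By Section 2, $\Lambda$ is the minimum of (12) over profiles, with $\theta$ unrestricted. The minimum exists because the set of profiles is weakly compact. Taking moduli as in Section 2.2, we choose a minimizer with $0\le\theta\le\pi/2$.

We apply the maximum principle for a fixed length and a free end point [17]. It provides a Lipschitz function $p(t)$ with the following properties. The optimal profile maximizes $H=u\sin\theta+p(w-u\cos\theta)$ almost everywhere, and the maximum is a constant $h$. Moreover, $p'=-\partial H/\partial\theta$ and

$$
p_L=-\frac{n\sin\theta_L\cos\theta_L}{1+n\sin^2\theta_L}\le0. \tag{13}
$$

Introduce $q=\sin\theta-p\cos\theta$ and $m=\cos\theta+p\sin\theta$. Then $u=s\,{\rm sgn}\,q$ where $q\neq0$, $w=a\,{\rm sgn}\,p$ where $p\neq0$, and

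$$
h=s|q|+a|p|,\qquad m^2=1+p^2-q^2, \tag{14}
$$

$$
p'=-um,\qquad q'=wm,\qquad m'=-wq-up. \tag{15}
$$

The value $h=0$ would force $\theta\equiv0$ and a variance of 2. This is not optimal: one can raise $\theta$ slightly with $(u,w)=(0,a)$, return it to zero with $(s,-a)$, and then idle. Hence $h>0$, and the minimizer has three properties.

(i) Where $p>0$, we have $m>0$ and $w=a$, so $q$ increases. Where $p\le0$, we have $q>0$ and $u=s$.

(ii) At a zero of $p$, we have $h=s\sin\theta\le s$. After such a zero, $p$ cannot become positive, since nearby $q>0$ and so $p'=-sm<0$ wherever $p>0$. If $p$ stays zero on an interval, then $m=0$, which means $\theta=\pi/2$, $w=0$ and $h=s$. If $p$ becomes negative, it starts with $m=\cos\theta\ge0$ and continues with $m'=aq+s|p|>0$. It then decreases until $t=L$.

(iii) For $n>0$, we have $\theta_L\ne\pi/2$. Otherwise, replace the profile by $(s,-a)$ on the last interval of length $\epsilon$. The integral in (12) decreases by at most $O(\epsilon^3)$. The new end angle is at most $\pi/2-a\epsilon$, so $1+n\sin^2\theta_L$ decreases by an amount of order $\epsilon^2$. This contradicts optimality.

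Only the following sections can therefore occur, in this order of increasing $t$. Light traverses them in the opposite order.

| Section | I | II | III | IV |
|---|---|---|---|---|
| $(u,w)$ | $(-s,a)$ | $(s,a)$ | $(s,0)$ | $(s,-a)$ |
| Condition | $p>0,\ q<0$ | $p>0,\ q>0$ | $p=0$ | $p<0$ |

Inserting (13) into (14) gives the condition for the end angle,

$$
h=\frac{\sin\theta_L\,[\,s(n+1)+an\cos\theta_L\,]}{1+n\sin^2\theta_L}. \tag{16}
$$

With $\eta=\sin\theta_L$, its solutions are the zeros of

$$
h(1/\eta+n\eta)-an\sqrt{1-\eta^2}-s(n+1).
$$

This function is strictly convex on $(0,1]$, diverges at $0$, and equals $(h-s)(n+1)$ at $1$. For $h<s$ it has exactly one zero. For $h=s$ and $n>0$ it has exactly one zero besides $\eta=1$, which is excluded by (iii). For $h=s$ and $n=0$ its only zero is $\eta=1$.

For $0<h\le s$, the end angle is thus the smallest root $\theta_h$ of (16). It increases with $h$, because the convex function does.

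### 3.2 Stokes and anti-Stokes modes

Here $\theta_0=0$ and $q_0=-p_0$. A negative $p_0$ would make $\theta$ negative, so $p_0=h/(a+s)$ and the solution starts in section I, where $p$ increases.

By (13), $p$ must eventually reach zero. Section I therefore ends, at $q=0$, where $p=\tan\theta=h/a$. Section II then runs until $p=0$, where $\sin\theta=h/s$. In particular, $h\le s$.

In sections I, II and IV we have $|p'|=sm$, with $m$ given by (14). Define the elementary integral

$$
T_h(P)=\int_0^P\frac{dp}{\sqrt{s^2(1+p^2)-(h-ap)^2}}. \tag{17}
$$

The lengths of these sections are

$$
t_1=T_h\Big(\frac ha\Big)-T_h\Big(\frac h{a+s}\Big),\quad
t_2=T_h\Big(\frac ha\Big),\quad
t_4=T_h\Big(\frac{n\sin\theta_h\cos\theta_h}{1+n\sin^2\theta_h}\Big). \tag{18}
$$

Their sum $\ell(h)=t_1+t_2+t_4$ is strictly increasing on $(0,s]$. For $t_1$ and $t_2$, this follows on rescaling $p$ by $h$, which fixes the limits and leaves an integrand increasing in $h$.

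For $t_4$, which vanishes when $n=0$, put $\Omega^2=a^2-s^2$. In section IV, (14) and (15) give $|p|''=ah-\Omega^2|p|$. Integration backwards from (13) yields

$$
\frac{-p(L-\zeta)}{m_L}=n\sin\theta_h+s\big[a(n+1)\tan\theta_h+sn\sin\theta_h\big]\frac{1-\cos\Omega\zeta}{\Omega^2}-s\,\frac{\sin\Omega\zeta}{\Omega}. \tag{19}
$$

The length $t_4$ is the first positive zero of the right-hand side. For real, zero or imaginary $\Omega$, that side is positive at $\zeta=0$ and increases with $\theta_h$ at every $\zeta$. Hence $t_4$ cannot decrease with $h$.

The length $L$ now selects a single candidate, which must be the minimizer. With $L_0=\ell(s)$, the constant $h$ and the length $t_3$ of section III are fixed by

$$
\ell(h)=L,\quad t_3=0\quad(L<L_0);\qquad\qquad h=s,\quad t_3=L-L_0\quad(L\ge L_0). \tag{20}
$$

It remains to evaluate $x_L$. By (6), $wx-uy=x(w-u\cos\theta)$ is constant in each section. Put $\rho=\sqrt{a^2+h^2}$ and $\rho_1=\sqrt{s^2-h^2}$. Sections I to IV multiply $x$ by

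$$
\frac{(a+s)\rho}{a(\rho+s)},\qquad
\frac{a(\rho-s)}{\rho(a-\rho_1)}=\frac{a(a+\rho_1)}{\rho(\rho+s)},\qquad
e^{-st_3},\qquad
\frac{a+\rho_1}{a+s\cos\theta_h},
$$

respectively. The case $a=\rho_1$ follows by continuity in $h$. Substitution into (12) gives, for all $s,a,L>0$ and $n\ge0$,

$$
\boxed{\;\Lambda_{SA}=2\,(1+n\sin^2\theta_h)\left(\frac{a+s}{a+s\cos\theta_h}\right)^{2}\left(\frac{a+\sqrt{s^2-h^2}}{s+\sqrt{a^2+h^2}}\right)^{4}e^{-2st_3}.\;} \tag{21}
$$

No coupler (1) obeying (2) has a smaller variance in any mode $(S_j,A_k)$. Two identical waveguides come arbitrarily close to this value.

For $L\ge L_0$ the result has the form $\Lambda_{SA}=2C(n)e^{-2sL}$. The two extreme cases are

$$
n=0:\quad \Lambda_{SA}=\frac{2a^2(a+s)^2\,e^{-2s(L-L_0)}}{(s+\sqrt{a^2+s^2})^4},\qquad L_0=\frac{2\arccos(s^2/a^2)-\arccos(s/a)}{\Omega}, \tag{22}
$$

$$
n\to\infty:\quad \Lambda_{SA}=\frac{2a^4\,e^{-2s(L-L_0)}}{(s+\sqrt{a^2+s^2})^4},\qquad L_0=\frac{2\arccos(s^2/a^2)}{\Omega}. \tag{23}
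$$

For $a<s$, replace $\arccos$ by ${\rm arcosh}$ and $\Omega$ by $|\Omega|$. For $a=s$, take the limit.

For $n=0$ and short lengths, (21) gives $\Lambda_{SA}\simeq2[1-sa(a+s)L^2/(a+2s)]$. The uniform coupler of [2] gives $2[1-s(a-s)L^2]$, which is larger and shows squeezing only for $a>s$.

### 3.3 Stokes and phonon modes

Now $\theta_0=\pi/2$ and $h=s+a|p_0|$. A positive $p_0$ would drive $\theta$ above $\pi/2$, so $p_0\le0$. Let $\theta_s$ be the root $\theta_h$ at $h=s$, and put

$$
L_V=\int_{\theta_s}^{\pi/2}\frac{d\theta}{a+s\cos\theta}.
$$

If $p_0=0$, the solution consists of sections III and IV and ends at $\theta_s$. This requires $L\ge L_V$. If $p_0<0$, then $h>s$, so $p$ never vanishes and only section IV occurs. Equation (16) then requires $\theta_L>\theta_s$, that is, $L<L_V$. Multiplying the factors for $x$ as before, we find

$$
\boxed{\;\Lambda_{SV}=\frac{2a^2(1+n\sin^2\theta_L)}{(a+s\cos\theta_L)^2}\,e^{-2s\max(0,\,L-L_V)}.\;} \tag{24}
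$$

Here $\theta_L=\theta_s$ for $L\ge L_V$. For $L<L_V$, it is fixed by $\int_{\theta_L}^{\pi/2}d\theta/(a+s\cos\theta)=L$.

By (12), the optimum is nondecreasing in $n$. The limit $n\to\infty$ of (24) therefore shows that this mode can be squeezed at every temperature once $L\ge\arccos(s/a)/\Omega$.

### 3.4 Photon statistics and entanglement

Let $\mu$ be the smaller eigenvalue of $\Gamma$. For these states it is also the smaller symplectic eigenvalue of the partially transposed covariance matrix. The logarithmic negativity [18] is thus $\max(0,-\ln\mu)$.

Collect the output coherent amplitudes in $\xi=(\xi_S^*,\xi_X)^T$. Equations (17)–(19) of [2] for the integrated intensity of the compound mode become

$$
\langle(\Delta W)^2\rangle=\tfrac14{\rm Tr}\,(\Gamma-1)^2+\xi^\dagger(\Gamma-1)\xi,\qquad \langle W\rangle=B_S+B_X+\xi^\dagger\xi .
$$

Hence the Fano factor $F=1+\langle(\Delta W)^2\rangle/\langle W\rangle$ is at least $\min(1,\mu)$. It tends to $\mu$ when $\xi$ grows along the corresponding eigenvector. Any $\xi$ can be produced by coherent inputs, because the evolution (3) is invertible.

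An idle coupler has $\mu=1$, so the infima of $F$ and $\mu$ coincide. Call this value $F_{\rm opt}$. By (9) and Section 2.3, it is exactly the minimum of $\mu$ over the four-section profiles described there.

For mode $(S,A)$, optical seeding alone is enough. The determinant of the optical $2\times2$ block of the evolution matrix is analytic in the section lengths and equals 1 when they vanish. It is therefore nonzero on a dense set.

Finally, (6) gives $(\|f\|^2)'=-4uxv\ge-2s\|f\|^2$, and (10) gives $\mu\le\lambda/2$. For either type of compound mode,

$$
e^{-2sL}\le F_{\rm opt}\le\Lambda/2. \tag{25}
$$

For long couplers, the optimal Fano factor is thus $e^{-2sL+O(1)}$ and the maximal logarithmic negativity is $2sL+O(1)$. Both estimates are uniform in $n$.

## 4. Statistical behaviour of optimal couplers

We now concentrate on the optical modes $(S_j,A_k)$. For a family of couplers of increasing length, define the squeezing rate

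$$
r=\limsup_{L\to\infty}\frac{-\ln\lambda(L)}{2L}.
$$

By (21), its largest possible value is $s$. Examples use $s=1$ and $a=2$, as in [2].

### 4.1 Coupler with constant couplings

*Influence of the number of waveguides*

Let $M$ be a fixed matrix, and let $0<r_1<r$. There are unit vectors $f_l$ with $\nu=0$ and lengths $L_l\to\infty$ such that $\|f_le^{iML_l}\|\le e^{-r_1L_l}$.

Let $E$ be the sum of the generalized eigenspaces of the map $f\mapsto ifM$ whose eigenvalues have real part at most $-r_1$. On the complementary spectral subspace, the inverse evolution has norm $o(e^{r_1L})$. The components of $f_l$ in that subspace therefore tend to zero, and $E$ contains a unit vector with $\nu=0$.

All solutions in $E$ decay, so $Q=0$ on $E$. A vector of $E$ with $\sigma=0$ must then vanish, and $\delta=\dim E\le N$.

Take the trace of the map on $E$ in an orthonormal basis beginning with the vector just found. The real part of each diagonal element is $\frac12(\|f\|^2)'\ge-2sxv$. It is zero for the first vector and at least $-s$ for the others. Hence $-r_1\delta\ge-(\delta-1)s$, and

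$$
r\le s\,(1-1/N). \tag{26}
$$

This holds for all constant couplings and mismatches. In particular, one uniform waveguide never has a positive rate.

A phase-matched waveguide with $g_A=a>g_S=s$ conserves $a\sigma-s\alpha$, so $x\ge(a-s)/(a+s)$. Its best variance is $2(a-s)^2/(a+s)^2$, reached at the pairing length $\pi/\Omega$ (cf. [5,6]). In our example this is $2/9$.

*Influence of resonant Stokes coupling*

Let waveguide 1 have $g_{S_1}=s$ and $g_{A_1}=a\ge s/2$, and let waveguide 2 be linear. Choose zero mismatches, $\kappa_A=0$ and $\kappa_S=a$. Equations (4) are solved by

$$
\sigma=(V,iY),\quad\alpha=(Y,0),\quad\nu=(iV,0),\qquad Y'=-aV,\quad V'=aY-sV .
$$

These are the equations of a damped oscillator. The initial values $Y=1$, $V=0$ correspond to $\hat O=i\hat A^\dagger_{S_2}+\hat A_{A_1}$. With $\omega^2=a^2-s^2/4$, equation (9) gives

$$
\lambda_{S_2A_1}\le2e^{-sL}\left[\Big(\cos\omega L+\frac{s}{2\omega}\sin\omega L\Big)^2+(n+1)\frac{a^2}{\omega^2}\sin^2\omega L\right]. \tag{27}
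$$

Together with (26), this shows that the best rate of a uniform two-waveguide coupler is exactly $s/2$ whenever $a\ge s/2$. At multiples of $\pi/\omega$, the right-hand side equals $2e^{-sL}$ at every temperature.

Unlimited squeezing is thus possible within the original model of [2]. The examples given there, with $|\kappa_S|=6$ or $10$, lie far from the resonance $\kappa_S=2$.

### 4.2 Coupler with varying couplings

*Influence of thermal phonons*

Take the optimal solution for $n=0$. Switch it to section IV at a point chosen so that $\theta$ returns to zero exactly at $t=L$. Such a point exists by continuity, and the resulting variance (12) does not depend on $n$.

On the modified part, the old integrand in (12) was at most $s$ and the new one is $s\sin\theta$. For every $L$ and $n$ we therefore have

$$
1\le\frac{\Lambda_{SA}(L,n)}{\Lambda_{SA}(L,0)}\le\exp\left(2\int_0^{\pi/2}\frac{s(1-\sin\theta)}{a+s\cos\theta}\,d\theta\right)<4. \tag{28}
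$$

The last inequality follows by setting $a=0$, where the integral equals $\ln2$. For $a\ge s$ the ratio is at most $e^2/4$.

In our example, (22) and (23) give $C(0)\approx2.06$ and $C(\infty)\approx3.06$. For comparison, consider the sequential scheme of a cooling swap, Stokes amplification and a readout swap (cf. [9]). It also has the rate $s$, but its prefactor is $e^{2\pi s/a}\approx23.1$. For $a\ll s$ that prefactor grows exponentially with $s/a$, whereas (23) gives $C(\infty)\simeq(s/a)^4$.

*Influence of $\kappa_S$ alone*

Let $K_A=K_V=0$ and $g_{A_j}=a$ in all nonlinear waveguides, with $K_S(z)$ arbitrary. Linear waveguides may be added, since their anti-Stokes and phonon modes decouple.

Put $\nu=i\tilde\nu$ and $\beta=\sigma G_S^*$. Then $\alpha'=-a\tilde\nu$, $\tilde\nu'=a\alpha-\beta$ and $\|\beta\|\le sx$. Since $x^2=y^2+v^2$, the overlap $\psi={\rm Re}(\alpha\tilde\nu^\dagger)/x^2$ satisfies $|\psi|\le1/2$ and

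$$
\psi'=a\cos2\theta-\frac{{\rm Re}[(\alpha-2\psi\tilde\nu)\beta^\dagger]}{x^2}\le a(2\cos^2\theta-1)+s\cos\theta .
$$

The inequality uses $\|\alpha-2\psi\tilde\nu\|^2=y^2(1-4\psi^2)\le y^2$.

Let $\bar c$ be the root mean square of $\cos\theta$ along the coupler. Integration from $\psi_0=0$ gives $2a\bar c^2+s\bar c\ge a-1/(2L)$. From (12) we also have $-\ln x_L\le sL\sqrt{1-\bar c^2}$. Hence

$$
r\le s\sqrt{1-c_*^2}<s,\qquad c_*=\frac{\sqrt{s^2+8a^2}-s}{4a}. \tag{29}
$$

In our example, no design of the Stokes coupling gives a rate above $0.806\,s$.

*Influence of $\kappa_A$ alone*

Let $g_{A_1}=a>g_{S_1}=s$ and $\kappa_S=0$, with waveguide 2 linear and no mismatches. For real $\kappa_A$, put $\sigma=(x,0)$, $\alpha=(y_1,-iy_2)$ and $\nu=(iv,0)$. Then

$$
x'=-sv,\quad v'=-sx+ay_1,\quad y_1'=-av+\kappa_Ay_2,\quad y_2'=-\kappa_Ay_1 .
$$

For constant $\kappa_A=\kappa>0$ there is a solution proportional to $e^{-r_\kappa t}$, where $0<r_\kappa<s$ and

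$$
(s^2-r_\kappa^2)(r_\kappa^2+\kappa^2)=a^2r_\kappa^2,\qquad
\frac vx=\frac{r_\kappa}s,\quad \frac{y_1}x=\frac{s^2-r_\kappa^2}{as},\quad y_2=\frac{\kappa y_1}{r_\kappa}. \tag{30}
$$

It has $Q=0$ because it decays. As $\kappa\to\infty$, we have $r_\kappa=s-O(\kappa^{-2})$ and $(y_1/x,y_2/x)\to(0,0)$.

We join this solution to the output values $x=y_1=1$, $v=y_2=0$ by one section of length $l$ with a weak coupling $\kappa_1$. For $\kappa_1=0$, the equation $\theta'=a-s\cos\theta$ brings $\theta$ to $\pi/2$ at some length $l_0$. At that point $x=v=1-s/a$ and $y_1=y_2=0$.

The Jacobian of the map $(l,\kappa_1)\mapsto(y_1/x,y_2/x)$ at $(l_0,0)$ is triangular. Its diagonal elements are $-a$ and $-x(l_0)^{-1}\int_0^{l_0}y_1\,dt$, both nonzero. By the inverse function theorem, these two ratios can be matched exactly to (30) for every sufficiently large $\kappa$. The ratio $v/x$ then matches because $Q=0$, and $x(l)<1$. For all $L\ge l$,

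$$
\lambda_{S_1A_1}\le2(n+1)\,e^{-2r_\kappa(L-l)}. \tag{31}
$$

Two sections of finite anti-Stokes coupling, with strengths independent of $L$, thus give a rate arbitrarily close to $s$. This exceeds the ceiling (29).

*Influence of phonon damping*

Let the phonon amplitudes decay at the rate $\gamma>0$ into Markovian reservoirs with mean occupation $n$. The equation for $\nu$ acquires the term $-\gamma\nu$. The Langevin forces add $(2n+1)J$ to (9), where $J=2\gamma\int v^2dt$, and (5) is replaced by $x^2-y^2-v^2=J$. For the optimal phase,

$$
\lambda/2=y_L^2+(n+1)(v_L^2+J_L)=x_L^2+n(v_L^2+J_L).
$$

Both $x$ and $y$ thus pass from 1 to at most $\sqrt{\lambda/2}$, while $|x'|\le sv$ and $|y'|\le av$ still hold. Put $g=\min(s,a)$ and $\mathcal C=g^2L/[2\gamma(n+1)]$. The Cauchy–Schwarz inequality gives

$$
1-\sqrt{\lambda/2}\le g\int_0^Lv\,dt\le g\sqrt{LJ_L/(2\gamma)}\le\sqrt{\mathcal C\lambda/2}.
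$$

This bound is asymptotically attainable. First use $(u,w)=(0,a)$ over a length $O(1/L)$ to raise $v$ to $1/(gL)$. Then hold $v$ constant by choosing $w=g$ and $u=(gy-\gamma v)/x$. The variable $y$ decreases linearly from $1-O(L^{-2})$ to $O(L^{-2})$.

The profile is admissible for large $L$. Indeed, $y\le x$ gives $u\le g$, and $x^2\ge y^2+J\ge{\rm const}/L$ gives $u\ge-O(L^{-1/2})$. It is realized as in Section 2.2 and yields the variance $2/\mathcal C+O(L^{-2})$. The optimum with damping therefore satisfies

$$
\Lambda_{SA}\ge\frac{2}{(1+\sqrt{\mathcal C})^2}\quad\text{for all }L,\qquad
\lim_{L\to\infty}L\,\Lambda_{SA}=\frac{4\gamma(n+1)}{\min(s,a)^2}. \tag{32}
$$

## 5. Conclusions

We have determined the smallest principal squeeze variance of every compound mode that can be squeezed in a Raman or Brillouin coupler. Formulas (21) and (24) hold for any length, temperature and number of waveguides, and two waveguides with at most four sections approach them. Four sections also suffice for the optimal Fano factor and logarithmic negativity. For these two quantities we have given a finite-dimensional reduction and exact rates, but no closed formula.

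The best Stokes–anti-Stokes squeezing rate is zero for one uniform waveguide, $s/2$ for a uniform pair with $a\ge s/2$, and $s$ for varying couplings. Stokes coupling alone stays strictly below the last value, while for $a>s$ anti-Stokes coupling alone approaches it. Initial thermal phonons cost less than a factor of four in the optical variance. Phonon damping changes the exponential law into an inverse-length law.

The results assume undepleted classical pumps, codirectional propagation and no optical loss. The exact optima are infima approached with strong linear couplings, whereas the devices leading to (27) and (31) need only fixed finite ones.
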